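\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sm}{\sqrt\mu}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\gain}{\mathrm{gain}}

\begin{document}

\title[VPB with bounded data]{Global well-posedness of the Vlasov--Poisson--Boltzmann equations with bounded initial data and small relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-species Vlasov--Poisson--Boltzmann equations on the three-dimensional torus, for cutoff potentials of exponent $-3<\gamma\le1$. We prove that an initial datum of any given size in a weighted $L^\infty$ norm launches a global mild solution as soon as its relative entropy is small. The solution converges to the Maxwellian, exponentially for hard potentials and at a stretched exponential rate for soft ones. We assume neither near neutrality, nor smallness in $L^1_xL^\infty_v$, nor any regularity. The electric field is then only known to be log-Lipschitz. Nevertheless, for $\gamma>-2$ we prove that bounded solutions with exponential velocity tails are unique, whatever their size. For Lipschitz data we obtain uniqueness and decay in $W^{1,\infty}_{x,v}$ in the whole range of $\gamma$.
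\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The Vlasov--Poisson--Boltzmann equations}
Let $F_\pm(t,x,v)\ge0$ be the densities of ions and electrons at position $x\in\T^3=\R^3/\mathbb Z^3$ and velocity $v\in\R^3$. With all physical constants equal to one, the Vlasov--Poisson--Boltzmann (VPB) equations read
\begin{equation}\label{VPB}
\left\{\begin{aligned}
&\D_\pm F_\pm=Q(F_\pm,F_++F_-),\qquad \D_\pm:=\partial_t+v\cdot\nabla_x\pm E\cdot\nabla_v,\\
&E=-\nabla_x\phi,\qquad-\Delta_x\phi=\rho:=\int_{\R^3}(F_+-F_-)\dd v,\qquad F_\pm|_{t=0}=F_{\pm,0}.
\end{aligned}\right.
\end{equation}
The collision operator is
\begin{align*}
Q(G,H)(v)&=\int_{\R^3}\int_{\mathbb S^2}|v-u|^\gamma\,b\Big(\frac{v-u}{|v-u|}\cdot\sigma\Big)\{G(v')H(u')-G(v)H(u)\}\dd\sigma\dd u\\
&=:Q_\gain(G,H)-G\,R[H],
\end{align*}
where $v'=\frac{v+u}2+\frac{|v-u|}2\sigma$ and $u'=\frac{v+u}2-\frac{|v-u|}2\sigma$. We assume
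\[
-3<\gamma\le1,\qquad 0<b\le C\quad\text{a.e.}
\]
The upper bound on $b$ is Grad's cutoff condition, which takes the form $b\lesssim|\cos\theta|$ in the $\omega$-representation. Positivity of $b$ is used only for the lower bound on the collision frequency and in Lemma \ref{coer}.

\subsection{A brief history}
For the Boltzmann equation without a field, Guo \cite{Guo10} constructed bounded solutions near a Maxwellian by an $L^2$--$L^\infty$ method. Duan, Huang, Wang and Yang \cite{DHWY} allowed a large $L^\infty$ norm, provided that the relative entropy and an $L^1_xL^\infty_v$ norm are small. A Gronwall argument of Duan and Wang \cite{DW} dispenses with the second condition. Ko, Lee and Park \cite{KLP} treated soft potentials under the entropy condition alone. There are extensions to a prescribed external potential \cite{KL} and to mixtures of neutral gases \cite{KLS}.

For the Vlasov--Poisson equations, Loeper \cite{Loe} proved uniqueness of solutions with bounded spatial density. No derivative of the distribution is needed in his theorem.

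For the VPB equations, renormalized solutions exist for large data \cite{Lio,Mis}. Global classical solutions near a Maxwellian are due to Guo \cite{Guo02,Guo03} for hard spheres. Other cutoff potentials were reached with time-dependent velocity weights \cite{DYZ1,DYZ2,XXZ}. For the $L^2$--$L^\infty$ method in domains, see \cite{CKL,LW,CJ}. These well-posedness results concern small perturbations and involve derivatives of the data.

The closest earlier result is that of Jiang, Wang and Xiong \cite{JWX}. For $0\le\gamma\le1$ they obtained a unique, exponentially decaying solution of \eqref{VPB} for data of large amplitude and small relative entropy, under three further hypotheses:
\begin{itemize}
\item[(H1)] the data lie in a weighted $W^{1,\infty}_{x,v}$ space;
\item[(H2)] the data are nearly neutral: $\|(F_{+,0}-F_{-,0})/\sm\|_{L^\infty}\le\varepsilon_0$, with $\varepsilon_0$ depending on the $W^{1,\infty}$ norm;
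\item[(H3)] the perturbation is small in a weighted $L^1_xL^\infty_v$ norm.
\end{itemize}
We remove all three, and we include soft potentials. To our knowledge, uniqueness for the VPB equations with merely bounded data was not known even for small perturbations.

\subsection{Notations}
We write $\la v\ra=(1+|v|^2)^{1/2}$, $z=(x,v)$ and $\gamma_+=\max\{\gamma,0\}$. A letter without the index $\pm$ denotes a pair, as in $F=(F_+,F_-)$, and $|F|=\max|F_\pm|$. The norm $\|\cdot\|_p$ is the $L^p$ norm in $x$, $v$ or $(x,v)$; for $p=1,2$ it includes summation over the two species. The $L^2$ product is $\la\cdot,\cdot\ra$. The operator $\Delta^{-1}$ on $\T^3$ annihilates constants, so that $E=\nabla\Delta^{-1}\rho$. The constants $c,C>0$ may change from line to line, and may always depend on $\gamma$, $b$ and the parameters of the weight \eqref{weight}.

A bounded Borel field $E(t,x)$ is \emph{admissible} if, for some $A$,
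\begin{equation}\label{LL}
|E(t,x)-E(t,y)|\le A|x-y|\ln(e+|x-y|^{-1}).
\end{equation}
By Osgood's theorem, the system $\dot X=V$, $\dot V=\pm E(s,X)$ then has a unique flow $Z_\pm(s;t,z)=(X_\pm,V_\pm)(s;t,z)$ with $Z_\pm(t;t,z)=z$. For fixed $A$, the flow depends continuously on $E$ in the uniform norm. By approximation it preserves Lebesgue measure. Where convenient we lift $X_\pm$ to $\R^3$.

A \emph{mild solution} of \eqref{VPB} on a compact time interval is a pair with $0\le F_\pm\le Ce^{-c|v|}$ for some $c,C>0$ and $\int\rho\dd x=0$, which satisfies \eqref{VPB} in integrated form along almost every trajectory of its own field. This field is admissible by Lemma \ref{poisson}. A mild solution of a transport equation is a distributional solution, and the converse holds when $E$ is Lipschitz in $x$. Pointwise inequalities are meant almost everywhere; since the flow preserves measure, they may be integrated along almost every trajectory.

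\subsection{Main results}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F_\pm=\mu+\sm f_\pm$ and $\mathbf m=(\sm,\sm)$. Put
\[
\Gamma^\pm(f,g)=\mu^{-1/2}Q\big(\sm f_\pm,\sm(g_++g_-)\big),\qquad Lg=-\Gamma(g,\mathbf m)-\Gamma(\mathbf m,g)=\nu g-Kg,
\]
where $\nu=2R[\mu]$ is comparable to $\la v\ra^\gamma$. We define $\Gamma_\gain$ in the same way from $Q_\gain$. Then \eqref{VPB} becomes
\begin{equation}\label{feq}
(\D_\pm\mp\tfrac12E\cdot v)f_\pm+L^\pm f=\pm E\cdot v\sm+\Gamma^\pm(f,f).
\end{equation}
As in \cite{JWX}, we identify the limiting state by requiring that the data have the masses, momentum and total energy of $(\mu,\mu)$:
\begin{equation}\label{norm}
\iint F_\pm=1,\qquad\iint v(F_++F_-)=0,\qquad\iint|v|^2(F_++F_-)+\|E\|_2^2=6.
\end{equation}
The relative entropy is
\[
\mathcal E(F)=\sum_\pm\iint\Big(F_\pm\ln\frac{F_\pm}\mu-F_\pm+\mu\Big)\dd v\dd x+\frac12\|E\|_2^2 .
\]
We use a weight of the type introduced in \cite{DYZ1,DYZ2}:
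\begin{equation}\label{weight}
w_\beta(t,v)=\la v\ra^\beta\exp\Big(\frac{\sigma_0|v|^2}{(1+t)^\vartheta}\Big),\qquad0<\sigma_0<\frac14,\quad0<\vartheta\le1,\quad2+\vartheta\gamma>0.
\end{equation}
Set $h=w_\beta f$ and $\tilde h=w_{\beta_1}f$. Let
\[
\alpha=1\quad\text{if }\gamma\ge0,\qquad\alpha=\frac{2+\vartheta\gamma}{2-\gamma}\in(0,1)\quad\text{if }\gamma<0 .
\]

\begin{theorem}\label{main}
Let $-3<\gamma\le1$ and $\beta\ge4$. There is $\lambda_1>0$ such that for every $M_0\ge1$ one can find $\varepsilon,C>0$ with the following property. Suppose that $F_{\pm,0}\ge0$ satisfy \eqref{norm} and
\begin{equation}\label{data}
\|h_0\|_\infty\le M_0,\qquad\mathcal E(F_0)\le\varepsilon .
\end{equation}
\begin{itemize}
\item[(i)] The system \eqref{VPB} has a global mild solution. It satisfies \eqref{norm} for all $t$, its relative entropy is nonincreasing, and
\begin{equation}\label{decay}
\|h(t)\|_\infty\le Ce^{-\lambda_1t^\alpha}.
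\end{equation}
It is continuous if $F_0$ is continuous.
\item[(ii)] If $-2<\gamma\le1$, it is the only mild solution with datum $F_0$.
\item[(iii)] Suppose that $D_0:=\|\nabla_{x,v}\tilde h_0\|_\infty<\infty$ for some $3\le\beta_1\le\beta-1$. Then the mild solution is unique for every $-3<\gamma\le1$. Moreover, for every $\kappa>0$,
\begin{equation}\label{ddecay}
\|\nabla_{x,v}\tilde h(t)\|_\infty\le C_\kappa(1+D_0)^{1+\kappa}e^{-\lambda_2t^\alpha},
\end{equation}
where $\lambda_2>0$ is independent of $M_0$, $D_0$ and $\kappa$, and $C_\kappa$ is independent of $D_0$.
\end{itemize}
\end{theorem}

Part (ii) is a case of the next theorem, which involves no smallness.

\begin{theorem}\label{uniq}
Let $-2<\gamma\le1$. Two mild solutions of \eqref{VPB} on $[0,T]$ with the same initial datum coincide.
\end{theorem}

\begin{remark}
For $0\le\gamma\le1$ and $\vartheta=1$, \eqref{weight} is the weight of \cite{JWX}. Theorem \ref{main} then gives the existence, uniqueness and decay statements of \cite[Theorem 1.1]{JWX} without (H1)--(H3), with (H1) retained only for the bound on the derivatives. In that bound the power $(1+D_0)^2$ of \cite{JWX} is lowered to $(1+D_0)^{1+\kappa}$.
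\end{remark}

\begin{remark}
The charge density may be large and discontinuous, and there may be vacuum. Let $\chi$ be measurable with mean zero and $-1\le\chi\le M$. Let $\mu_\theta$ be the centred Maxwellian of unit mass and temperature $\theta=1-\frac16\|\nabla\Delta^{-1}\chi\|_2^2$. If $\|\chi\|_1$ is small in terms of $M$, then $F_{+,0}=(1+\chi)\mu_\theta$ and $F_{-,0}=\mu_\theta$ satisfy \eqref{norm} and \eqref{data}. Here $\rho(0)=\chi$.
\end{remark}

\begin{remark}
For $-3<\gamma\le-2$ and data that are merely bounded, we prove existence and decay but not uniqueness. The restriction $\gamma>-2$ enters only in Lemma \ref{smooth}.
\end{remark}

\subsection{Main difficulties and strategy of the proof}
The $L^2$--$L^\infty$ method uses the change of variables $v\mapsto X(s;t,x,v)$. In \cite{JWX} this is justified by making $\|\nabla E\|_\infty$ small, which is the reason for (H1) and (H2). For our data $\nabla E$ need not be bounded, but the entropy makes it small in $L^2$. We show that this suffices: the map is quantitatively injective outside a small set of velocities (Lemma \ref{disp}). The proof combines a stopping time with the maximal function estimate for flows used by Crippa and De Lellis \cite{CDL}. With this lemma, a Gronwall argument modelled on \cite{DW,KLP} carries the solution to a time at which it is small. One linear estimate then gives the decay of $f$ and of its derivatives.

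Uniqueness is the main difficulty. The difference of two solutions is forced by $(E^1-E^0)\cdot\nabla_vF^0$, and we have no bound on $\nabla_vF^0$. As in \cite{Loe}, we therefore compare the solutions along their own flows. But collisions are local in $x$, so we must now control the effect of a small displacement on the collision term. This costs one derivative. We recover it from the two factors of highest frequency in the trilinear collision form, each of which gains half a derivative by velocity averaging \cite{GLPS}. There is no room for any loss of a power. We need an averaging lemma that gives the full half derivative for a log-Lipschitz force, and we prove one by the commutator method of \cite{JLT,AL}. We also need the gain term to regularize by more than one derivative in $v$, which we obtain by refining the argument of \cite{BD}. The remaining losses are logarithmic, and they are absorbed by taking logarithmically short time steps.

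\subsection{Organization of the paper}
Section \ref{s2} collects the basic estimates, and Section \ref{s3} constructs local solutions. Sections \ref{s4} and \ref{s5} prove the $L^\infty$ bound and the decay. Section \ref{s6} treats the derivatives and Section \ref{s7} uniqueness. The proof of Theorem \ref{main} is completed in Section \ref{s8}.

\section{Preliminaries}\label{s2}

Let $P$ be the orthogonal projection in $L^2_v$ onto the span of $(\sm,0)$, $(0,\sm)$, $v_i\mathbf m$ and $|v|^2\mathbf m$. Let $\|g\|_\nu=\|\sqrt\nu g\|_2$. The following is classical; see \cite[Lemma 1]{Guo03} and \cite[Section 2]{DLYZ}.

\begin{lemma}\label{coer}
The operator $L$ is symmetric and $LP=0$. Moreover $|\la Lg,g'\ra|\le C\|g\|_\nu\|g'\|_\nu$ and $\la Lg,g\ra\ge c\|(I-P)g\|_\nu^2$.
\end{lemma}

\begin{lemma}\label{entropy}
A mild solution conserves the quantities in \eqref{norm}, and $\mathcal E(F(t))$ is nonincreasing. If \eqref{norm} holds, then $\|F_\pm(t)-\mu\|_1^2\le2\mathcal E(F_0)$.
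\end{lemma}

\begin{proof}
The exponential tails allow us to test \eqref{VPB} with $1$, $v$ and $|v|^2$. With $j=\int v(F_+-F_-)\dd v$ we have $\partial_tE=-\nabla\Delta^{-1}\dv j$. Hence $\frac{\mathrm d}{\mathrm dt}\|E\|_2^2=-2\la E,j\ra$. Also $\int\rho E\dd x=0$. This gives the conservation laws.

Let $F^\epsilon=F+\epsilon\mu$, so that $|\ln F_\pm^\epsilon|\le C(|\ln\epsilon|+\la v\ra^2)$. The chain rule along trajectories and the $H$-theorem give
\[
\frac{\mathrm d}{\mathrm dt}\sum_\pm\iint F^\epsilon_\pm\ln F^\epsilon_\pm=\sum_\pm\iint Q(F^\epsilon_\pm,F^\epsilon_++F^\epsilon_-)\ln F_\pm^\epsilon+O(\epsilon|\ln\epsilon|)\le C\epsilon|\ln\epsilon| .
\]
Let $\epsilon\to0$. Since $\mathcal E-\sum\iint F_\pm\ln F_\pm$ is conserved, $\mathcal E$ is nonincreasing. The last claim is Pinsker's inequality.
\end{proof}

\subsection{The Poisson equation}
We recall some standard facts of potential theory; see \cite{BR}, \cite[Chapters I and V]{Ste} and, for \eqref{log}, \cite[Section 2.1]{JWX}. The first inequality below holds because the kernel of $\nabla\Delta^{-1}$ is $O(|x|^{-2})$, while that of $(1-\Delta)^{-1/2}$ is at least $c|x|^{-2}$ on the unit cell.

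\begin{lemma}\label{poisson}
Let $\rho\in L^\infty(\T^3)$ and $E=\nabla\Delta^{-1}\rho$. Then \eqref{LL} holds with $A=C\|\rho\|_\infty$, and
\begin{gather}
|E|\le C(1-\Delta)^{-1/2}|\rho|,\qquad\|E\|_\infty\le C\|\rho\|_4,\qquad\|\nabla E\|_2\le\|\rho\|_2,\label{pot}\\
\|\nabla E\|_\infty\le C\big(\|\rho\|_\infty\ln(1/d)+d\|\nabla\rho\|_\infty\big)\qquad(0<d\le1/8).\label{log}
\end{gather}
If $\psi$ is smooth and periodic, a constant multiple $U$ of the maximal function of $|\nabla\psi|$ satisfies
\begin{equation}\label{max}
|\psi(x)-\psi(y)|\le|x-y|\big(U(x)+U(y)\big)\quad(x,y\in\R^3),\qquad\|U\|_{L^2(\T^3)}\le C\|\nabla\psi\|_2 .
\end{equation}
\end{lemma}

\subsection{Characteristics}

\begin{lemma}\label{disp}
Given $T\ge1$ and $\eta>0$, there are $\delta\in(0,1/T)$ and $C>0$ with the following property. Let $0<t-t_0\le T$, and let $E$ be admissible with $\|E(s)\|_\infty+\|\nabla E(s)\|_2\le\delta$ on $[t_0,t]$. Then, for every $x$ and every bounded Borel function $n\ge0$,
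\[
\int_{t_0}^t\int_{\R^3}\la v\ra\sqrt{\mu(v)}\,n\big(s,X_\pm(s;t,x,v)\big)\dd v\dd s\le\eta\sup n+C\sup_s\|n(s)\|_2 .
\]
\end{lemma}

\begin{proof}
We prove this with $\|n\|_{L^2((t_0,t)\times\T^3)}$ in the last term. The left side is the integral of $n$ against a finite measure. By Lusin's theorem, applied to the sum of this measure and Lebesgue measure, we may take $n$ continuous. By mollification we may then take $E$ smooth in $x$.

Let $U(s,\cdot)$ be the bounded function associated with $E(s)$ by \eqref{max}. Put $Y(r,v)=X_\pm(t-r;t,x,v)\in\R^3$ for $0\le r\le r_1:=t-t_0$. For $N\ge1$ let
\[
G_r=\Big\{|v|\le N:\ \int_0^rr'\,U\big(t-r',Y(r',v)\big)\dd r'\le\frac18\Big\}.
\]
These sets decrease with $r$. Let $v,v_*\in G_r$ and $y=Y(\cdot,v)-Y(\cdot,v_*)$. Then $y(0)=0$ and $\dot y(0)=v_*-v$. By \eqref{max}, for $0<r'\le r$,
\[
\Big|\frac{y(r')}{r'}-(v_*-v)\Big|\le\int_0^{r}|\ddot y|\le\frac14\sup_{0<r''\le r}\frac{|y(r'')|}{r''}.
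\]
Thus the supremum is at most $\frac43|v-v_*|$, and $|y(r)|\ge\frac23r|v-v_*|$. So $Y(r,\cdot)$ is injective on $G_r$, and its inverse has Lipschitz constant $3/(2r)$. Its image lies in a ball of radius $(N+1)T$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{good}
\int_{G_r}\psi(Y(r,v))\dd v\le C_{N,T}\,r^{-3/2}\|\psi\|_{L^2(\T^3)}\qquad\text{for periodic }\psi\ge0 .
\end{equation}
If $|v|\le N$ and $v\notin G_{r_1}$, the integral defining $G_r$ reaches $\frac18$ while $v$ is still in $G_r$. Hence \eqref{good} gives
\[
\big|\{|v|\le N\}\setminus G_{r_1}\big|\le8\int_0^{r_1}r\int_{G_r}U(t-r,Y(r,v))\dd v\dd r\le C_{N,T}\,\delta\int_0^Tr^{-1/2}\dd r .
\]
Choose $N$ large and then $\delta$ small. The pairs $(r,v)$ with $r<1/N$ or $v\notin G_{r_1}$ then contribute at most $\eta\sup n$. On the remaining set we apply \eqref{good} to $\psi=n(t-r,\cdot)$.
\end{proof}

\subsection{Some useful estimates}
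In this subsection $w=w_\beta$ with any $\beta\ge3$. For a function $k$ of $v$, put $n[k]=\int\sm\,|k|\dd v$. Since $w\sm$ is bounded by a fixed Gaussian,
\begin{equation}\label{nL2}
\|n[wg]\|_{L^2_x}\le C\|g\|_2 .
\end{equation}
Define two positive operators by
\begin{align*}
\mathcal Rk(v)&=\int|v-u|^\gamma\sqrt{\mu(u)}\,k(u)\dd u,\\
\mathcal Kk(v)&=\iint|v-u|^\gamma\sqrt{\mu(u)}\big(\la v'\ra^{-3}+\la u'\ra^{-3}\big)k(v')\dd\sigma\dd u+\la v\ra^{-2}\mathcal Rk(v).
\end{align*}

\begin{lemma}\label{coll}
Uniformly in $t$, we have $|R[\sm g_\pm]|\le C\mathcal R|wg|$, $|wKg|\le C\mathcal K|wg|$ and
\[
|w\Gamma_\gain(g,g')|+|w\Gamma_\gain(g',g)|\le C\|wg'\|_\infty\,\mathcal K|wg| .
\]
For every $\eta>0$ and every $k\ge0$,
\begin{equation}\label{eta}
\frac{\mathcal Kk}{\min\{1,\nu\}}+\frac{\mathcal Rk}{\nu}\le\eta\|k\|_\infty+C_\eta n[k].
\end{equation}
In particular $|w\Gamma_\gain(g,g')|+\nu^{-1}|w\Gamma(g,g')|\le C\|wg\|_\infty\|wg'\|_\infty$.
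\end{lemma}

\begin{proof}
Since $|v|^2\le|v'|^2+|u'|^2$, we have $w(v)\le Cw(v')w(u')(\la v'\ra^{-3}+\la u'\ra^{-3})$. Together with $b\le C$ and the symmetry $\sigma\mapsto-\sigma$, this gives the bound on $\Gamma_\gain$. The bound on $K$ follows from
\[
Kg=\Gamma_\gain(g,\mathbf m)+\Gamma_\gain(\mathbf m,g)-R[\sm(g_++g_-)]\,\mathbf m .
\]
The bound on $R$ is immediate. For $p>1$ with $p\gamma>-3$, H\"older's inequality gives $\mathcal Rk\le C\nu\|k\|_\infty^{1/p}n[k]^{1-1/p}$. This proves \eqref{eta} for $\mathcal R$.

A sphere meets a ball of radius $2^j$ in a set of area at most $C4^j$. Hence $\int(\la v'\ra^{-3}+\la u'\ra^{-3})\dd\sigma\le C\la v-u\ra^{-2}$, and
\[
\mathcal K1\le C\la v\ra^{\gamma-2}\le C\la v\ra^{-1}\min\{1,\nu\}.
\]
This proves \eqref{eta} for $|v|\ge N$, with $N=N(\eta)$. Let $|v|\le N$ and $J=1-\sigma\cdot\frac{v-u}{|v-u|}$. The set where $|u|>N'$, $|v-u|<1/N'$ or $J<1/N'$ contributes $o(1)\|k\|_\infty$ as $N'\to\infty$, uniformly in $v$. On its complement the kernel and $v'$ are bounded. There, for fixed $\sigma$, the map $u\mapsto v'$ has Jacobian $J/8$. It is injective, because $|u-v|=|v'-v|^2/((v'-v)\cdot\sigma)$. So the complement contributes at most $C_{N,N'}n[k]$.
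\end{proof}

The weight produces a damping term. We have $w(\D_\pm\mp\frac12E\cdot v)g=(\D_\pm+a_\pm)(wg)$, where
\[
a_\pm=\frac{\vartheta\sigma_0|v|^2}{(1+t)^{1+\vartheta}}\mp E\cdot v\Big(\frac12+\frac{2\sigma_0}{(1+t)^\vartheta}+\frac\beta{\la v\ra^2}\Big).
\]
Put $\tilde\nu=\frac12\nu+\frac12\vartheta\sigma_0|v|^2(1+t)^{-1-\vartheta}$. Then
\begin{equation}\label{damp}
a_\pm\ge-C(1+t)^2|E|^2,\qquad a_\pm+\tfrac12\nu\ge\tilde\nu-C(1+t)^2|E|^2,\qquad\tilde\nu\ge c_0(1+t)^{\alpha-1}.
\end{equation}
The first two bounds follow from Young's inequality. For the third, when $\gamma<0$, distinguish whether or not $\la v\ra\le2(1+t)^{(1+\vartheta)/(2-\gamma)}$. Finally, \eqref{feq} reads
\begin{equation}\label{heq}
\big(\D_\pm+a_\pm+R[F_++F_-]\big)h_\pm=wK^\pm f+w\Gamma^\pm_\gain(f,f)\pm E\cdot v\,w\sm .
\end{equation}

\section{Local-in-time existence}\label{s3}

From now on $\beta\ge4$ and $3\le\beta_1\le\beta-1$. We call a mild solution \emph{$w$-bounded} if $h$ is bounded on compact time intervals. For such a solution, \eqref{heq}, \eqref{damp} and Lemma \ref{coll} give $\|h(t)\|_\infty\le\|h(s)\|_\infty+C(t-s)$ for $s\le t$ in a compact interval, with $C$ depending on the solution. Thus $\|h(t)\|_\infty$ has no upward jumps, which justifies the continuity arguments below.

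\begin{proposition}\label{local}
Let $t_0\ge0$, and let $F_\pm(t_0)\ge0$ have equal masses and $h(t_0)\in L^\infty$. Then there is a $w$-bounded solution on $[t_0,t_0+\tau]$, where $\tau>0$ depends only on upper bounds for $t_0$ and $\|h(t_0)\|_\infty$. It is continuous if $F(t_0)$ is. If $\nabla_{x,v}\tilde h(t_0)\in L^\infty$, it can be chosen with $\nabla_{x,v}\tilde h$ bounded.
\end{proposition}

\begin{proof}
Put $W=w_\beta/\sm$ and choose $A\ge1$ with $\|WF(t_0)\|_\infty\le A$. Let $\mathcal C$ be the set of continuous fields on $[t_0,t_0+\tau]\times\T^3$ for which $\|E\|_\infty$, the constant in \eqref{LL}, and the Lipschitz constant of $t\mapsto E(t)\in L^2$ are at most $C_1A$. The constant $C_1$ is fixed in Step 2. The set $\mathcal C$ is convex, and it is compact in the uniform norm.

\smallskip\noindent\emph{Step 1. A given field.} For $E\in\mathcal C$, let $F^0=0$ and solve
\begin{equation}\label{iter}
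\big(\D_\pm+R[F^n_++F^n_-]\big)F^{n+1}_\pm=Q_\gain(F^n_\pm,F^n_++F^n_-),\qquad F^{n+1}(t_0)=F(t_0),
\end{equation}
along trajectories. The iterates are nonnegative. By \eqref{damp}, we can choose $\tau$ so that $\exp(-\int_s^ta_\pm)\le\frac32$ for every weight exponent in $[3,\beta]$. If $\|WF^n\|_\infty\le2A$, Lemma \ref{coll} gives $\|WF^{n+1}\|_\infty\le\frac32(A+C\tau A^2)\le2A$ for small $\tau$. The same lemma with exponent $\beta-1$ gives
\[
\sup_t\|\la v\ra^{-1}W(F^{n+1}-F^n)\|_\infty\le CA\tau\sup_t\|\la v\ra^{-1}W(F^n-F^{n-1})\|_\infty .
\]
The lost power of $\la v\ra$ pays for the term $F^nR[F^n-F^{n-1}]$. For small $\tau$ the iterates therefore converge, uniformly in $E\in\mathcal C$, to a solution $F^E$ of the kinetic equations with field $E$. If the datum is continuous, so are the iterates and their limit.

\smallskip\noindent\emph{Step 2. The fixed point.} The solution $F^E$ conserves both masses. Its charge and current densities are bounded by $CA$ and satisfy the continuity equation. By Lemma \ref{poisson}, the field $\mathcal S(E)$ generated by $F^E$ lies in $\mathcal C$, provided that $C_1$ is a large constant.

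Let $E_m\to E$ in $\mathcal C$. The flows converge uniformly and preserve measure. Hence composition with them converges strongly on $L^1$, as one sees by approximating with continuous functions. By induction on $n$, each iterate $F^n(t)$ converges in $L^1$ as $m\to\infty$. Therefore $F^{E_m}(t)\to F^E(t)$ in $L^1$ for each $t$. By compactness, $\mathcal S(E_m)\to\mathcal S(E)$ uniformly. Schauder's theorem gives a fixed point of $\mathcal S$, which is the required solution.

\smallskip\noindent\emph{Step 3. Lipschitz data.} Let $W_1=w_{\beta_1}/\sm$. Since $\la v\ra W_1\le W$, the number $D=\|W_1\nabla_{x,v}F(t_0)\|_\infty$ is finite. Restrict $\mathcal C$ to the closed convex set of fields with $\|\nabla E(t)\|_\infty\le l(t)$, where $l$ is chosen below. The iterates are then locally Lipschitz. We differentiate \eqref{iter}, using $\partial Q_\gain(G,H)=Q_\gain(\partial G,H)+Q_\gain(G,\partial H)$ and $\partial R[H]=R[\partial H]$. Along each trajectory, $y_n=|W_1\nabla_{x,v}F^n|$ satisfies
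\[
y_{n+1}(t)\le2D+C\int_{t_0}^t\big(A\|y_n(s)\|_\infty+(1+l(s))\,y_{n+1}(s)\big)\dd s .
\]
By induction $\|y_n(t)\|_\infty\le2D\exp\big(C\int_{t_0}^t(A+1+l)\big)$, and the limit obeys the same bound. Now \eqref{log} gives
\[
\|\nabla\mathcal S(E)(t)\|_\infty\le C_2A\Big(\ln(e+D)+A+\int_{t_0}^tl\Big).
\]
The right side equals $l(t)$ if $l(t)=C_2A(\ln(e+D)+A)e^{C_2A(t-t_0)}$. So $\mathcal S$ preserves the restricted set, and Step 2 applies with the same $\tau$.
\end{proof}

\section{Uniform $L^\infty$-estimate}\label{s4}

Let $\zeta(t)=\exp\big(-c_0((1+t)^\alpha-1)\big)$. By \eqref{damp}, $-\zeta'/\zeta\le\tilde\nu$.

\begin{proposition}\label{layer}
For every $M_0\ge1$ there is $\bar M\ge M_0$ with the following property. For every $T\ge1$ there is $\varepsilon>0$ such that, under \eqref{norm} and \eqref{data}, every $w$-bounded solution on an interval $[0,T']\subset[0,T]$ satisfies
\begin{equation}\label{layerbd}
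\|h(t)\|_\infty\le\bar M(1+t)\zeta(t).
\end{equation}
\end{proposition}

\begin{proof}
We assume $\|h\|_\infty\le A$ on $[0,T']$. We prove \eqref{layerbd} for $\varepsilon\le\varepsilon(M_0,A,T)$, with $\bar M$ independent of $A$ and $T$. The choice $A=1+\bar M\sup_t(1+t)\zeta(t)$ and a continuity argument then remove the assumption. Below, $o(1)$ denotes a quantity that tends to zero with $\varepsilon$, for fixed $M_0$, $A$ and $T$, uniformly in the solution and in $(t,x,v)$.

\smallskip\noindent\emph{Step 1.} Lemma \ref{entropy} and the bound $|f|\le A\la v\ra^{-4}$ give $\|f\|_2+\|\rho\|_4=o(1)$. Put $n=n[h]$, so that $n\le CA$. By \eqref{pot} and \eqref{nL2},
\[
\|E\|_\infty+\|\nabla E\|_2+\|n\|_2=o(1).
\]
In particular $\exp\big(C\int_0^{T'}(1+t)^2\|E\|_\infty^2\dd t\big)\le2$ for the constant $C$ in \eqref{damp}. Also, velocities change by at most $1$ along a trajectory.

\smallskip\noindent\emph{Step 2.} Write $R=R[F_++F_-]$, and let $S_\pm$ be the right side of \eqref{heq}. Then
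\[
(\D_\pm+a_\pm+\nu)h_\pm=S_\pm-(R-\nu)h_\pm .
\]
By Lemma \ref{coll}, for every $\eta>0$ the right side is at most $C_A\la v\ra(\eta+C_\eta n)+o(1)$ in modulus. Put $r=(|h|-2M_0\zeta)_+$, so that $0\le r\le A$. Duhamel's formula and \eqref{damp} give
\[
r(t,x,v)\le C_A\la v\ra\sum_\pm\int_0^t\big\{\eta+C_\eta n(s,X_\pm(s;t,x,v))\big\}\dd s+o(1).
\]
Integrate against $\sm\dd v$ and apply Lemma \ref{disp} with a parameter $\eta'$. We obtain
\[
n[r]\le C_{A,T}(\eta+C_\eta\eta')+o(1).
\]
Since $\eta$, and then $\eta'$, are arbitrary, $n[r]=o(1)$.

\smallskip\noindent\emph{Step 3.} By \eqref{eta}, $\mathcal Kr+\nu^{-1}\mathcal Rr=o(1)$. We have $|h|\le2M_0\zeta+r$, and $o(1)\le\zeta(T)$ for small $\varepsilon$. Hence Lemma \ref{coll} gives
\[
|S_\pm|\le CM_0\zeta(t)(1+\|h(t)\|_\infty),\qquad|R-\nu|\le CM_0\zeta(t)\,\nu,
\]
where $C$ is now independent of $A$ and $T$. Choose $T_0=T_0(M_0)$ with $CM_0\zeta(T_0)\le\frac12$. Then $R\ge\nu/2$ for $t\ge T_0$, and $R\ge0$ at all times. By \eqref{damp}, along every trajectory,
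\[
\exp\Big(-\int_s^t(a_\pm+R)\Big)\le\frac2{\zeta(T_0)}\,\frac{\zeta(t)}{\zeta(s)} .
\]
By \eqref{heq}, the function $y=\|h\|_\infty/\zeta$ therefore satisfies $y(t)\le C_{M_0}(1+t)+C_{M_0}\int_0^t\zeta y$. Since $\zeta$ is integrable on $(0,\infty)$, Gronwall's inequality gives \eqref{layerbd}.
\end{proof}

\section{Decay in $L^\infty$}\label{s5}

\subsection{A linear estimate}
Here $w=w_\beta$ with any $\beta\ge3$. For a pair $g$ let $E[g]=\nabla\Delta^{-1}\int\sm(g_+-g_-)\dd v$. We consider
\begin{equation}\label{lin}
(\D_\pm\mp\tfrac12E\cdot v)g_\pm+L^\pm g=\pm E[g]\cdot v\sm+S_\pm\qquad\text{on }[t_0,t_1],
\end{equation}
where the field $E$ in $\D_\pm$ is given. Put
\[
\mathfrak s(t)=\|\la v\ra^{-\gamma_+}wS(t)\|_\infty+\Big\|\int_{\T^3}Pg(t)\dd x\Big\|_2,\qquad\Theta_\lambda(t)=e^{\lambda((1+t)^\alpha-(1+t_0)^\alpha)} .
\]
For $t\ge t_0\ge0$ and $y=\frac{1+t}{1+t_0}$ we have $\Theta_\lambda(t)\ge e^{\lambda(y^\alpha-1)}$. Hence
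\begin{equation}\label{poly}
(1+t)^j\le C_\lambda(1+t_0)^j\,\Theta_\lambda(t),\qquad j=1,2 .
\end{equation}

\begin{proposition}\label{linear}
There are $\delta_*,\lambda_*>0$ and $C_*\ge1$, independent of $t_0$ and $t_1$, with the following property. Let $E$ be admissible with $\|E(t)\|_\infty+\|\nabla E(t)\|_2\le\delta_*(1+t)^{-2}$. Let $g$ be a mild solution of \eqref{lin} with $wg$ bounded. Then, for $0<\lambda\le\lambda_*$,
\[
H:=\sup_{[t_0,t_1]}\Theta_\lambda\|wg\|_\infty\le C_*\Sigma,\qquad\text{where}\quad\Sigma:=\|wg(t_0)\|_\infty+\sup_{[t_0,t_1]}(1+t)\Theta_\lambda\mathfrak s .
\]
\end{proposition}

\begin{proof}
Write $\Theta=\Theta_\lambda$ and $H_2=\sup\Theta\|g\|_2$.

\smallskip\noindent\emph{Step 1. The hydrodynamic part.} We use the moment method of \cite{Guo03,DS}. Let $\mathsf a,\mathsf b,\mathsf c,\mathsf A,\mathsf B$ be the integrals in $v$ of $\frac12\sm(g_++g_-)$ against
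\[
1,\qquad v,\qquad\tfrac13(|v|^2-3),\qquad v\otimes v-\tfrac13|v|^2I,\qquad\tfrac15v(|v|^2-5).
\]
Let $\mathsf d,\mathsf j$ be the integrals of $\frac12\sm(g_+-g_-)$ against $1$ and $v$. Put $r=\|(I-P)g\|_\nu+\mathfrak s+\delta_*\|g\|_\nu$. Then $\mathsf A,\mathsf B,\mathsf j$ are $O(r)$ in $L^2_x$. Write $\equiv$ for equality up to functions that are $O(r)$ in $L^2_x$ and their first derivatives. Taking moments of \eqref{lin} gives
\begin{gather*}
\partial_t\mathsf d\equiv0,\qquad\partial_t\mathsf j+\nabla\mathsf d+2\nabla(-\Delta)^{-1}\mathsf d\equiv0,\\
\partial_t\mathsf a+\dv\mathsf b\equiv0,\qquad\partial_t\mathsf b+\nabla(\mathsf a+\mathsf c)\equiv0,\qquad\partial_t\mathsf c+\tfrac23\dv\mathsf b\equiv0,\\
\partial_t\mathsf A+\nabla\mathsf b+(\nabla\mathsf b)^{\mathrm T}-\tfrac23(\dv\mathsf b)I\equiv0,\qquad\partial_t\mathsf B+\nabla\mathsf c\equiv0 .
\end{gather*}
Let $\mathcal G=\nabla(-\Delta)^{-1}$. A circle denotes removal of the mean in $x$, and $m=\|(\mathsf a^\circ,\mathsf b^\circ,\mathsf c^\circ,\mathsf d^\circ)\|_2$. Up to errors bounded by $Cr(r+m)$, these equations give
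\begin{gather*}
\tfrac{\mathrm d}{\mathrm dt}\la\mathsf j,\mathcal G\mathsf d\ra\le-\|\mathsf d^\circ\|_2^2,\qquad\tfrac{\mathrm d}{\mathrm dt}\la\mathsf B,\mathcal G\mathsf c\ra\le-\|\mathsf c^\circ\|_2^2,\qquad\tfrac{\mathrm d}{\mathrm dt}\la\mathsf A,\mathcal G\mathsf b\ra\le-\|\mathsf b^\circ\|_2^2,\\
\tfrac{\mathrm d}{\mathrm dt}\la\mathsf b,\mathcal G\mathsf a\ra\le-\|\mathsf a^\circ\|_2^2+\|\mathsf a^\circ\|_2\|\mathsf c^\circ\|_2+\|\mathsf b^\circ\|_2^2 .
\end{gather*}
Let $\mathcal I$ be the sum of the first three products and half of the fourth. Then $|\mathcal I|\le C\|g\|_2^2$ and $\mathcal I'+\frac18m^2\le Cr^2$. Also $\|g\|_\nu\le C(m+\mathfrak s+\|(I-P)g\|_\nu)$.

\smallskip\noindent\emph{Step 2. The $L^2$ estimate.} The chain rule along trajectories and the equation for the charge density of $g$ give
\[
\frac12\frac{\mathrm d}{\mathrm dt}\big(\|g\|_2^2+\|E[g]\|_2^2\big)+\la Lg,g\ra\le C\|S\|_2\|g\|_2+C\|E\|_\infty\|wg\|_\infty^2 .
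\]
Here $\|S\|_2\le C\mathfrak s$, because $\beta\ge3$. Add a small fixed multiple of $\mathcal I$ and use Lemma \ref{coer}. For small $\delta_*$ we obtain a functional $\mathcal F$, comparable to $\|g\|_2^2$, such that
\[
\mathcal F'+c\|g\|_\nu^2\le C\big(\mathfrak s\|g\|_2+\mathfrak s^2+\delta_*(1+t)^{-2}\|wg\|_\infty^2\big).
\]
Let $0<\kappa<1$. The set where $\la v\ra^\gamma<\kappa(1+t)^{\alpha-1}$ is contained in $\{\la v\ra>\kappa^{-1/3}\}$. Hence
\[
\|g\|_\nu^2\ge c\kappa(1+t)^{\alpha-1}\big(\|g\|_2^2-C\kappa\|wg\|_\infty^2\big).
\]
If $\delta_*\le\kappa^2$, Young's inequality now gives
\[
\mathcal F'+c\kappa(1+t)^{\alpha-1}\mathcal F\le C(1+t)^{\alpha-1}\big(\kappa^2\|wg\|_\infty^2+\kappa^{-1}(1+t)^2\mathfrak s^2\big).
\]
Multiply by $\Theta^2$ and integrate. For $\lambda\le c\kappa/4$ we find
\begin{equation}\label{L2}
H_2\le C\sqrt\kappa\,H+C\kappa^{-1}\Sigma .
\end{equation}

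\smallskip\noindent\emph{Step 3. The $L^\infty$ estimate.} Put $k=wg$ and $n=n[k]$. By \eqref{pot} and \eqref{nL2}, $\|E[g]\|_\infty\le C\|k\|_\infty^{1/2}\|g\|_2^{1/2}$. So Lemma \ref{coll} gives, for every $\eta>0$,
\begin{equation}\label{keq}
|(\D_\pm+a_\pm+\nu)k_\pm|\le\nu\big\{\eta\|k\|_\infty+C_\eta(n+\|g\|_2)\big\}+\la v\ra^{\gamma_+}\mathfrak s .
\end{equation}
We have $\nu\le2\tilde\nu$ and $\la v\ra^{\gamma_+}\le C(1+t)\tilde\nu$. If $\lambda\le c_0/2$, then also $\Theta'/\Theta\le\tilde\nu/2$. We use Duhamel's formula, \eqref{damp}, and the bound $\int_{t_0}^t\tilde\nu\exp(-\frac12\int_s^t\tilde\nu)\dd s\le2$ along trajectories. For a small fixed $\eta$ this gives
\begin{equation}\label{Linf}
H\le C_3\big(\Sigma+H_2+\sup\Theta\|n\|_\infty\big).
\end{equation}

To bound $n(t,x)$, integrate \eqref{keq} along trajectories from time $\max\{t_0,t-T\}$ to $t$, with a new parameter $\eta_1$. Velocities change by at most $1$. If $\lambda\le(\ln2)/T$, then $\Theta$ changes by a factor of at most $2$ on this interval. Integrate against $\sm\dd v$ and apply Lemma \ref{disp} with a parameter $\eta_2$. For small $\delta_*$ we obtain
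\[
\Theta\|n\|_\infty\le C\Big\{\int\sm\,e^{-c\nu T}\dd v+T\eta_1+C_{\eta_1}\eta_2\Big\}H+C_{T,\eta_1,\eta_2}(\Sigma+H_2).
\]
Choose $T$, $\eta_1$ and $\eta_2$, in this order, so that the coefficient of $H$ is at most $1/(2C_3)$. Then \eqref{Linf} gives $H\le C(\Sigma+H_2)$, with $C$ independent of $\kappa$. Finally choose $\kappa$ small in \eqref{L2}, and then $\delta_*$ and $\lambda_*$.
\end{proof}

\subsection{The nonlinear estimate}
We return to $\beta\ge4$ and put $\lambda_1=\lambda_*$.

\begin{proposition}\label{small}
There is $\delta_1>0$ with the following property. If a $w$-bounded solution on $[t_0,t_1]$ satisfies \eqref{norm} and $(1+t_0)^2\|h(t_0)\|_\infty\le\delta_1$, then $\Theta_{\lambda_1}(t)\|h(t)\|_\infty\le2C_*\|h(t_0)\|_\infty$ on $[t_0,t_1]$.
\end{proposition}

\begin{proof}
Suppose that $(1+t)^2\|h(t)\|_\infty\le\delta_2$ on an interval $[t_0,t_2]$. For small $\delta_2$, Proposition \ref{linear} applies to $g=f$ and $S=\Gamma(f,f)$. By \eqref{norm}, $\|\int Pf\dd x\|_2\le C\|E\|_2^2$. Hence $(1+t)\mathfrak s\le C(1+t)\|h\|_\infty^2\le C\delta_2\|h\|_\infty$. This term can be absorbed, which proves the claim on $[t_0,t_2]$. By \eqref{poly}, it follows that $(1+t)^2\|h(t)\|_\infty\le C\delta_1\le\delta_2/2$ there, if $\delta_1$ is small. A continuity argument finishes the proof.
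\end{proof}

\section{Uniform $W^{1,\infty}$-bound}\label{s6}

\begin{proposition}\label{deriv}
Let a global solution satisfy \eqref{decay}, and let $\nabla_{x,v}\tilde h$ be bounded on compact time intervals. Then \eqref{ddecay} holds.
\end{proposition}

\begin{proof}
Constants may depend on the constant in \eqref{decay}, but not on $D_0$. Put
\[
g^x_i=\partial_{x_i}f,\quad g_i^v=\mu^{-1/2}\partial_{v_i}(\sm f),\quad\mathcal X=\max_i\|w_{\beta_1}g_i^x\|_\infty,\quad\mathcal Y=\max_i\|w_{\beta_1}g_i^v\|_\infty .
\]
Since $\beta_1\le\beta-1$, the quantities $\mathcal X+\mathcal Y$ and $\|\nabla_{x,v}\tilde h\|_\infty$ are comparable up to an error $C\|h\|_\infty$. Differentiating the equation for $\sm f$, we see that $g=g_i^x$ and $g=g_i^v$ solve \eqref{lin} with $S=\Gamma(g,f)+\Gamma(f,g)+N$. Here, respectively,
\begin{align*}
N^x_\pm&=\mp\mu^{-1/2}\,\partial_{x_i}E\cdot\nabla_v(\sm f_\pm),\\
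N^v_\pm&=-\partial_{x_i}f_\pm-\Gamma^\pm(v_i\mathbf m,f)-\Gamma^\pm(f,v_i\mathbf m)\pm\mu^{-1/2}E\cdot\partial_{v_i}(v\mu).
\end{align*}
Note that $E[g_i^v]=0$. By Lemma \ref{coll},
\begin{equation}\label{Nbd}
\|w_{\beta_1}N^x\|_\infty\le C\|\nabla E\|_\infty\mathcal Y,\qquad\|w_{\beta_1}N^v\|_\infty\le\mathcal X+C\|h\|_\infty .
\end{equation}

\smallskip\noindent\emph{Step 1. A growth bound.} We combine $\nu g$ with the loss part of $\Gamma(g,f)$ to form $R[F_++F_-]g$, whose coefficient is nonnegative. By \eqref{decay}, $(1+t)^2\|E\|_\infty^2$ is integrable. Therefore
\[
\mathcal X(t)\le C\mathcal X(0)+C\int_0^t(\mathcal X+\|\nabla E\|_\infty\mathcal Y),\qquad\mathcal Y(t)\le C\mathcal Y(0)+C\int_0^t(1+\mathcal X+\mathcal Y).
\]
Fix $t$, and put $\ell=\ln(e+\sup_{[0,t]}\mathcal X)$ and $\ell_0=\ln(e+D_0)$. By \eqref{log}, $\|\nabla E\|_\infty\le C\ell$ on $[0,t]$. Gronwall's inequality for $\mathcal X+\sqrt\ell\,(1+\mathcal Y)$ gives
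\[
\sup_{[0,t]}(\mathcal X+\mathcal Y)\le C\sqrt\ell\,(1+D_0)e^{Ct\sqrt\ell}.
\]
Taking logarithms, $\ell\le\ell_0+C(1+t)\sqrt\ell$, so $\sqrt\ell\le\sqrt{\ell_0}+C(1+t)$. Thus
\begin{equation}\label{growth}
\mathcal X(t)+\mathcal Y(t)\le(1+D_0)\exp\big(C(1+t)\sqrt{\ell_0}+C(1+t)^2\big).
\end{equation}
Now use \eqref{log} with $d=e^{-\lambda_1t^\alpha}/(8+\mathcal X)$. We obtain
\[
q(t):=\|h(t)\|_\infty+\|\nabla E(t)\|_\infty\le C\big(\ell_0+(1+t)^2\big)e^{-\lambda_1t^\alpha}.
\]

\smallskip\noindent\emph{Step 2. Decay.} Let $\lambda_2=\frac12\min\{\lambda_1,\lambda_*\}$, where $\lambda_*$ now corresponds to the exponent $\beta_1$. Given a small $\delta_3>0$, choose $t_0$ such that
\[
(1+t)^2e^{\lambda_2(1+t)^\alpha}q(t)\le\delta_3\quad\text{for }t\ge t_0,\qquad(1+t_0)^\alpha\le C(1+\ln\ell_0).
\]
Let $\Theta=\Theta_{\lambda_2}$, $H_x=\sup\Theta^2\mathcal X$ and $H_v=\sup\Theta\mathcal Y$, with suprema over $[t_0,t_1]$. We have $\int Pg_i^x\dd x=0$, and $\|Pg_i^v\|_2\le C\|h\|_\infty$ by integration by parts. Apply Proposition \ref{linear} to $g_i^x$ with $\lambda=2\lambda_2$, and to $g_i^v$ with $\lambda=\lambda_2$. By \eqref{Nbd} and \eqref{poly},
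\[
H_x\le C\mathcal X(t_0)+\frac{C\delta_3}{1+t_0}(H_x+H_v),\qquad H_v\le C\mathcal Y(t_0)+C\delta_3(1+H_v)+C(1+t_0)H_x .
\]
For small $\delta_3$ this gives $H_x+H_v\le C(1+t_0)(1+\mathcal X(t_0)+\mathcal Y(t_0))$, for every $t_1$. We use \eqref{growth} on $[0,t_0]$ and the bound on $t_0$. For all $t\ge0$ we obtain
\[
\mathcal X(t)+\mathcal Y(t)\le(1+D_0)\exp(C\ell_0^{2/3})\,e^{-\lambda_2t^\alpha}.
\]
This implies \eqref{ddecay}.
\end{proof}

\section{Uniqueness}\label{s7}

We first treat the case in which one of the solutions is Lipschitz.

\begin{lemma}\label{ws}
Let $\gamma\le0$. Let $F^0,F^1$ be mild solutions with the same datum, and suppose that $|\nabla_{x,v}F^0|\le Ce^{-c|v|}$. Then $F^0=F^1$.
\end{lemma}

\begin{proof}
Along the flow of $E^1$, the derivative of $F^1_\pm-F^0_\pm$ is the difference of the collision terms plus $\mp(E^1-E^0)\cdot\nabla_vF^0_\pm$. Both have $L^1$ norm at most $C\|F^1-F^0\|_1$, by \eqref{pot} and because $R[F_\pm^i]$ is bounded. Gronwall's inequality concludes.
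\end{proof}

In the rest of this section $\gamma>-2$. We fix $s$ with
\[
1<2s<\min\{\tfrac98,\,3+\gamma\}.
\]
Let $\Lambda\ge4$ be a power of $2$, let $\ell=\ln\Lambda$, and let $I$ be a time interval of length $\tau\le1/\ell$. With $(k,\xi)\in2\pi\mathbb Z^3\times\R^3$ dual to $(x,v)$, put
\begin{gather*}
[f]_{a,a'}^2=\int_I\sum_k\int\min\{\la k\ra,\Lambda\}^{2a}\la\xi\ra^{2a'}|\hat f(t,k,\xi)|^2\dd\xi\dd t,\\
\|q\|_{\mathcal W}=\sup_I\|q\|_2+\int_I\|\partial_tq\|_2\dd t .
\end{gather*}
No constant below depends on $\Lambda$ or $I$.

\subsection{Velocity averaging with a log-Lipschitz force}

\begin{lemma}\label{avg}
Let $Z(t,z)$ be the flow of an admissible field $E$, and define $f$ by $f(t,Z(t,z))=q(t,z)$. Then $[f]_{1/2,-s}\le C\|q\|_{\mathcal W}$, where $C$ depends only on $s$ and the constant in \eqref{LL}.
\end{lemma}

\begin{proof}
We may assume that $q$, and hence $f$, has bounded support in $v$. We have $\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=f_1$, with $\|f\|_2=\|q\|_2$ and $\|f_1\|_2=\|\partial_tq\|_2$. Let $r=(1+|k|^2+|\xi|^2)^{1/2}$. We use the Fourier multiplier
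\[
M(k,\xi)=k\cdot\theta(\xi)\,\psi(r),\qquad\theta_j(\xi)=\int_0^{\xi_j}\la y\ra^{-2s}\dd y,\qquad\psi(r)=\int_0^\Lambda\frac{\mathrm dl}{r^2+l^2}.
\]
The function $\theta$ is bounded, $\psi(r)$ is comparable to $r^{-2}\min\{r,\Lambda\}$, and $|\psi'(r)|\le\pi r^{-2}$. Thus $|M|\le C\min\{1,\Lambda/r\}$. In particular $M$ maps $H^{-1}$ to $L^2$. Since $\partial_tf\in L^1(I;H^{-1})$, this justifies the identity
\begin{equation}\label{commid}
\frac{\mathrm d}{\mathrm dt}\la Mf,f\ra+\sum_k\int(k\cdot\nabla_\xi M)|\hat f|^2\dd\xi=-\la[M,E\cdot\nabla_v]f,f\ra+2\operatorname{Re}\la Mf,f_1\ra .
\end{equation}
For the second term we have
\[
k\cdot\nabla_\xi M\ge|k|^2\la\xi\ra^{-2s}\psi(r)-C\ge c\min\{\la k\ra,\Lambda\}\la\xi\ra^{-2s}-C .
\]
In the last step, $r$ is comparable to $|k|$ when $|k|\ge\la\xi\ra$, and $\la k\ra\la\xi\ra^{-2s}\le2$ otherwise.

It remains to bound the commutator. Fix $\xi$, and let $Y_\varsigma(y)=e^{-\varsigma|y|}/(4\pi|y|)$. Then $M(\cdot,\xi)$ acts on periodic functions of $x$ by convolution over $\R^3$ with
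\[
-i\theta(\xi)\cdot\int_0^\Lambda\nabla Y_\varsigma\dd l,\qquad\varsigma^2=\la\xi\ra^2+l^2 .
\]
By scaling, $\int|\nabla Y_\varsigma(y)|\,|y|\ln(e+|y|^{-1})\dd y\le C\varsigma^{-2}\ln(e+\varsigma)$. So \eqref{LL} and Young's inequality show that the commutator, at frequency $\xi$, has norm on $L^2_x$ at most
\[
C|\xi|\int_0^\Lambda\frac{\ln(e+\varsigma)}{\varsigma^2}\dd l\le C\ell .
\]
Indeed, if $\la\xi\ra\le\Lambda$, the logarithm is at most $C\ell$ and $|\xi|\int_0^\infty\varsigma^{-2}\dd l\le\pi/2$. If $\la\xi\ra>\Lambda$, the left side is at most $C\Lambda\la\xi\ra^{-1}\ln\la\xi\ra\le C\ell$. Now integrate \eqref{commid} over $I$ and use $\tau\ell\le1$.
\end{proof}

\subsection{Smoothing of the collision form}
For a function $\Phi$ on $\R^9$, put
\[
\mathcal T_\Phi(f_1,f_2,f_3)=\iiint b\,\Phi(v,u,v')f_1(v)f_2(u)f_3(v')\dd\sigma\dd u\dd v .
\]

\begin{lemma}\label{smooth}
Let $\Phi=|v-u|^\gamma\Phi_0$, where $\Phi_0$ is a Schwartz function on $\R^9$. Let $\{i,j,l\}=\{1,2,3\}$, and let $s_i,s_j\ge0$ with $s_i+s_j\le2s$. Then
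\[
|\mathcal T_\Phi(f_1,f_2,f_3)|\le C\|f_i\|_{H^{-s_i}}\|f_j\|_{H^{-s_j}}\|f_l\|_\infty .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let each $f_j$ be supported in a ball of a fixed radius, with arbitrary centre. We claim that
\begin{equation}\label{maxw}
|\mathcal T_1(f_1,f_2,f_3)|\le C\prod_{j=1}^3\|f_j\|_{H^{-s_j}}\qquad\text{if }s_j\ge0,\quad s_1+s_2+s_3\le\tfrac98 .
\end{equation}
Put $\xi^\pm=\frac12(\xi\pm|\xi|\sigma)$. Bobylev's identity (see \cite{BD}) states that
\[
\mathcal T_1(f_1,f_2,e^{-i\xi\cdot v})=\int_{\mathbb S^2}b\Big(\frac\xi{|\xi|}\cdot\sigma\Big)\hat f_1(\xi^+)\hat f_2(\xi^-)\dd\sigma .
\]
Let $u_j=\la\cdot\ra^{-s_j}|\hat f_j|$. The support condition gives $\sup_{|\xi|\le1}u_j\le C\|u_j\|_2$, which handles the region $|\xi|\le1$. Since $|\xi^\pm|\le|\xi|$, it is then enough to prove
\begin{equation}\label{Uest}
\int_{|\xi|\ge1}|\xi|^{9/4}\Big(\int u_1(\xi^+)u_2(\xi^-)\dd\sigma\Big)^2\dd\xi\le C\int\frac{u_1(p)^2}{|p|^{1/4}}\dd p\int\frac{u_2(q)^2}{|q|^{1/4}}\dd q .
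\end{equation}
By a finite decomposition, we may assume in \eqref{Uest} that $u_1$ is supported in a cone of half-aperture $\pi/8$. Since $\xi^+\perp\xi^-$, we may then restrict $u_2$ to vectors orthogonal to some direction in this cone. For $p$ and $q$ in the two supports, the angle between them lies in $[\pi/4,3\pi/4]$. Hence
\begin{equation}\label{transv}
|p\times q|\ge|p||q|/\sqrt2,\qquad|p-q|\ge|p|/\sqrt2 .
\end{equation}
We apply the Cauchy--Schwarz inequality in $\sigma$ with the weight $(|\xi^+|/|\xi^-|)^{3/4}$. We also use the formula
\[
\int\varphi(\xi^\pm)\dd\sigma=\frac4{|\xi|}\int\varphi(p)\,\delta\big(p\cdot(\xi-p)\big)\dd p .
\]
This bounds the left side of \eqref{Uest} by $16\iint u_1(p)^2u_2(q)^2\,\Pi(p,q)\dd p\dd q$, where
\[
\Pi(p,q)=\int_{|\xi|\ge1}|\xi|^{1/4}\Big(\frac{|p||q|}{|\xi-p||\xi-q|}\Big)^{3/4}\delta\big(p\cdot(\xi-p)\big)\,\delta\big(q\cdot(\xi-q)\big)\dd\xi .
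\]
The two $\delta$-functions confine $\xi$ to a line parallel to $p\times q$, with measure $\mathrm dy/|p\times q|$. Here $y$ is the component of $\xi$ along $p\times q$. Each of $|\xi|$, $|\xi-p|$ and $|\xi-q|$ is at least $|y|$. By \eqref{transv}, $|\xi|\le|\xi-p|+|p|\le C(|\xi-p|+|\xi-q|)$. Thus $|\xi-p||\xi-q|\ge c|\xi||y|$, and
\[
\Pi(p,q)\le C(|p||q|)^{-1/4}\int_\R\max\{1,|y|\}^{-1/2}|y|^{-3/4}\dd y\le C(|p||q|)^{-1/4}.
\]
This proves \eqref{Uest} and \eqref{maxw}.

\smallskip\noindent\emph{Step 2.} Let $\Phi$ be smooth and supported in a product of three balls of a fixed radius. Let $\chi_j$ be standard cutoffs equal to $1$ on these balls. We write $\Phi$ as a Fourier integral. Multiplication by $e^{i\xi\cdot v}$ has norm at most $C\la\xi\ra^{s_j}$ on $H^{-s_j}$. So \eqref{maxw}, with $s_l=0$, gives
\begin{equation}\label{unit}
|\mathcal T_\Phi|\le C\|\Phi\|_{C^{12}}\|\chi_if_i\|_{H^{-s_i}}\|\chi_jf_j\|_{H^{-s_j}}\|f_l\|_\infty .
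\end{equation}

\smallskip\noindent\emph{Step 3.} In general, write $\Phi=\Phi_*+\sum_r\Phi_r$, with $r\le1$ dyadic. Here $\Phi_*$ is a Schwartz function, and $\Phi_r$ is the smooth localization of $\Phi$ to $r/2\le|v-u|\le2r$. For $\Phi_*$ we sum \eqref{unit} over a partition of unity on the unit cubes of $\R^9$.

For $\Phi_r$ we rescale all velocities by $r$. This produces a factor $r^{6+\gamma}$ and an amplitude whose derivatives are bounded uniformly in $r$. After rescaling, $|u-v|\le2$ and $|v'-v|\le2$. So a partition of unity in $v$ on unit cubes localizes all three variables near the same point of $\mathbb Z^3$. We sum \eqref{unit} by the Cauchy--Schwarz inequality, using
\[
\sum_{n\in\mathbb Z^3}\|\chi(\cdot-n)f\|_{H^{-s_j}}^2\le C\|f\|_{H^{-s_j}}^2,\qquad\|f(r\,\cdot)\|_{H^{-s_j}}\le r^{-3/2-s_j}\|f\|_{H^{-s_j}} .
\]
We obtain the asserted bound for $\Phi_r$ with the factor $r^{3+\gamma-2s}$. This is summable in $r$.
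\end{proof}

\subsection{The effect of a displacement}
Let $F^0,F^1$ be two mild solutions on $[0,T]$ with the same datum. Constants may now depend on $T$ and on the constants in the bounds $F^i_\pm\le Ce^{-c|v|}$. Choose $\omega(v)=e^{-c'\la v\ra}$ such that $F^i_\pm\le C\omega^4$. Since $\omega(v')\omega(u')\le\min\{\omega(v),\omega(u)\}$, the collision terms are bounded by $C\omega^3$.

Let $Z^i_\pm(t,z)=(X_\pm^i,V_\pm^i)$ be the flows started at time $0$, and let $g^i_\pm(t,z)=F^i_\pm(t,Z^i_\pm(t,z))$. Then $\omega(V^i_\pm)$ is comparable to $\omega(v)$, and
\[
|g^i|\le C\omega^4,\qquad|\partial_tg^i|\le C\omega^3 .
\]
For a function $q(t,z)$ attached to one of the species, define $q^{[i]}$ by $q^{[i]}(t,Z^i(t,z))=q(t,z)$, using the flow of that species. Thus $F^i=(g^i)^{[i]}$. Put $\delta X=X^1-X^0\in\R^3$, $\delta V=V^1-V^0$, and
\begin{gather*}
\mathsf D=\sum_\pm\big(\tau^{-1}|\delta X_\pm|+|\delta V_\pm|\big),\qquad\mathsf D_I=\sup_{t\in I}\mathsf D,\\
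d(t)=\|\omega\mathsf D(t)\|_2,\qquad d_I=\|\omega\mathsf D_I\|_2,\qquad e(t)=\|g^1(t)-g^0(t)\|_1,\qquad e_I=\sup_Ie .
\end{gather*}
For a function $\Psi(t,x,v)$, let $\mathcal N(\Psi)=[\Psi]_{1/2,s}+\tau^{-1/2}[\Psi]_{0,1}$.

\begin{lemma}\label{displ}
Let $|q|+|\partial_tq|\le\omega(v)$ on $I$. Then, for either species,
\[
\Big|\int_I\int q\,\{\Psi(t,Z^1)-\Psi(t,Z^0)\}\dd z\dd t\Big|\le C\big(\tau\ell\,d_I+\Lambda^{-1/2}\big)\mathcal N(\Psi).
\]
\end{lemma}

\begin{proof}
Let $\varkappa=\max\{|k|,\la\xi\ra/\tau\}$. We split $\Psi$ by sharp Fourier cutoffs. The piece $\Psi_\lambda$ has spectrum in $\lambda/2<\varkappa\le\lambda$, for $\lambda=1,2,4,\dots,\Lambda$, and $\Psi_\infty$ has spectrum in $\varkappa>\Lambda$. We have
\[
[\Psi_\infty]_{0,0}\le(\Lambda^{-1/2}+\tau^{-1/2}\Lambda^{-1})\mathcal N(\Psi).
\]
So $\Psi_\infty$ contributes at most $C\tau^{1/2}[\Psi_\infty]_{0,0}\le C\Lambda^{-1/2}\mathcal N(\Psi)$. There are $O(\ell)$ other pieces. It suffices to bound the contribution of each by $C\tau d_I\mathcal N(\Psi)$.

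If $\psi$ has spectrum in $\lambda/2<\varkappa\le\lambda$, then for every $p(t,z)$ and $i=0,1$,
\begin{equation}\label{shell}
\Big|\int_I\int p\,\psi(t,Z^i)\dd z\dd t\Big|\le C\lambda^{-1}\|p\|_{\mathcal W}\,\mathcal N(\psi).
\end{equation}
Indeed, the left side is $|\int_I\la p^{[i]},\psi\ra\dd t|$. On the part of the spectrum where $|k|>\lambda/2$, we use Lemma \ref{avg} and $[\psi]_{-1/2,s}\le2\lambda^{-1}[\psi]_{1/2,s}$. On the rest, $\la\xi\ra>\tau\lambda/2$. There we use $[p^{[i]}]_{0,0}\le\tau^{1/2}\|p\|_{\mathcal W}$ and $[\psi]_{0,0}\le2(\tau\lambda)^{-1}[\psi]_{0,1}$.

Let $\Omega=\{z:\lambda\tau\mathsf D_I(z)\le1\}$; this set does not depend on $t$. By Chebyshev's inequality, $\|q\mathbf 1_{\Omega^c}\|_{\mathcal W}\le2\lambda\tau d_I$. So \eqref{shell}, for $i=0$ and $i=1$, gives the required bound on $\Omega^c$.

On $\Omega$ we have $|\delta X|\le\lambda^{-1}$ and $|\delta V|\le(\tau\lambda)^{-1}$. Since $\Psi_\lambda(t,\cdot)$ has compact spectrum, it equals its Taylor series:
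\[
\Psi_\lambda(t,Z^1)-\Psi_\lambda(t,Z^0)=\sum_{(m,n)\ne0}\frac{(\delta X)^m(\delta V)^n}{m!\,n!}\,(\partial_x^m\partial_v^n\Psi_\lambda)(t,Z^0).
\]
Consider first a term with $n=0$. Since $\partial_t\delta X=\delta V$, we have
\[
\|q\mathbf 1_\Omega(\delta X)^m\|_{\mathcal W}\le C|m|\lambda^{1-|m|}\tau d_I,\qquad\mathcal N(\partial_x^m\Psi_\lambda)\le\lambda^{|m|}\mathcal N(\Psi).
\]
By \eqref{shell}, the term contributes at most $C|m|\tau d_I\mathcal N(\Psi)/m!$. For a term with $n\ne0$ we use the Cauchy--Schwarz inequality, with
\[
|(\delta X)^m(\delta V)^n|\le\lambda^{-|m|}(\tau\lambda)^{1-|n|}\mathsf D_I,\qquad[\partial_x^m\partial_v^n\Psi_\lambda]_{0,0}\le\lambda^{|m|}(\tau\lambda)^{|n|-1}\tau^{1/2}\mathcal N(\Psi).
\]
It contributes at most $\tau d_I\mathcal N(\Psi)/(m!\,n!)$. Summing over $m$ and $n$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{uniq}}
Let $I=[t_0,t_0+\tau]\subset[0,T]$ with $\tau=\epsilon/\ell$, where $0<\epsilon\le1$ is chosen at the end. We prove two inequalities, with $C$ independent of $\epsilon$:
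\begin{align}
e_I&\le e(t_0)+C\epsilon(e_I+d_I)+C\Lambda^{-1/2},\label{eI}\\
d_I&\le2d(t_0)+C\sqrt\epsilon\,(e_I+d_I)+C\Lambda^{-1/2}.\label{dI}
\end{align}

\smallskip\noindent\emph{Step 1. Proof of \eqref{eI}.} Fix $t_1\in I$ and let $\varphi_\pm(z)=\operatorname{sgn}(g^1_\pm-g^0_\pm)(t_1,z)$. Then
\[
e(t_1)\le e(t_0)+\sum_\pm\int_{t_0}^{t_1}\Big\{\big\la Q(F^1_\pm,F^1_++F^1_-),\varphi_\pm^{[1]}\big\ra-\big\la Q(F^0_\pm,F^0_++F^0_-),\varphi_\pm^{[0]}\big\ra\Big\}\dd t .
\]
We first replace $F^1=(g^1)^{[1]}$ by $(g^0)^{[1]}$. The error is at most
\[
C\tau\sup_I\|\la v\ra(g^1-g^0)\|_1\le C\tau(\ell e_I+\Lambda^{-1}),
\]
as one sees by splitting at $c'\la v\ra=\ell$. After this replacement, the two terms differ only through the flows.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The function
\[
\Phi_0(v,u,v')=\omega(v)^2\omega(u)^2\omega(v')^{-1}\chi(\la v'\ra-\la v\ra-\la u\ra)
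\]
is a Schwartz function, and the cutoff equals $1$ in every collision. With $\mathcal T=\mathcal T_\Phi$ and $\Phi=|v-u|^\gamma\Phi_0$, the weak form of $Q$ is
\[
\int Q(G,H)\varphi\dd v=\mathcal T(\omega^{-2}G,\omega^{-2}H,\omega\varphi)-\mathcal T(\omega^{-2}G\varphi,\omega^{-2}H,\omega).
\]
In our situation each argument of $\mathcal T$ has the form $\omega^jp^{[i]}$. Either $j=-2$ and $p\in\{g^0_\pm,g_\pm^0\varphi_\pm\}$, or $j=1$ and $p\in\{\varphi_\pm,1\}$. In all cases $|p|+|\partial_tp|\le C\omega^{1-j}$. Since $\omega^jp^{[i]}=(\omega^j(V^i)p)^{[i]}$, Lemma \ref{avg} shows that each argument $f$ satisfies
\begin{equation}\label{args}
|f|\le C\omega,\qquad[f]_{1/2,-s}\le C .
\end{equation}

We change the flow in one argument at a time. This leaves finitely many terms of the form
\begin{equation}\label{term}
\int_I\big\la\omega^j(p^{[1]}-p^{[0]}),\Psi\big\ra\dd t .
\end{equation}
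For $t\le t_1$, the function $\Psi(t,x,\cdot)=\mathcal B(f,f')$ represents the linear form obtained from $\mathcal T$ by freezing the other two arguments $f$ and $f'$, which satisfy \eqref{args}. For $t>t_1$ we put $\Psi=0$. By Lemma \ref{smooth} and duality,
\[
\|\mathcal B(f,f')\|_{H^1}\le C\|f\|_2\|f'\|_\infty,\qquad\|\mathcal B(f,f')\|_{H^s}\le C\|f\|_{H^{-s}}\|f'\|_\infty,
\]
and the same holds with the roles of $f$ and $f'$ exchanged. The first bound gives $[\Psi]_{0,1}\le C\tau^{1/2}$. To use the second, let $\delta_yf=f(t,x+y,v)-f(t,x,v)$. By Plancherel's theorem, $[f]_{1/2,a}^2$ is comparable, uniformly in $\Lambda$, to
\[
[f]_{0,a}^2+\int_{y\in\R^3,\ |y|\ge1/\Lambda}[\delta_yf]_{0,a}^2\,\frac{\mathrm dy}{|y|^4}.
\]
By bilinearity, $[\delta_y\Psi]_{0,s}\le C([\delta_yf]_{0,-s}+[\delta_yf']_{0,-s})$. Hence \eqref{args} gives $\mathcal N(\Psi)\le C$.

Finally, put $q=\omega^j(V^0)p$. Then \eqref{term} equals
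\[
\int_I\int q\,\{\Psi(t,Z^1)-\Psi(t,Z^0)\}\dd z\dd t+\int_I\int p\,\{\omega^j(V^1)-\omega^j(V^0)\}\Psi(t,Z^1)\dd z\dd t .
\]
By Lemma \ref{displ}, the first integral is at most $C(\epsilon d_I+\Lambda^{-1/2})$. The second is at most $C\tau^{1/2}d_I[\Psi]_{0,0}\le C\tau d_I$. This proves \eqref{eI}.

\smallskip\noindent\emph{Step 2. Proof of \eqref{dI}.} The characteristic equations give
\[
\mathsf D_I\le2\mathsf D(t_0)+2\sum_\pm\int_I|E^1(t,X^1_\pm)-E^0(t,X^0_\pm)|\dd t .
\]
By \eqref{LL}, $|E^1(t,X^1)-E^1(t,X^0)|\le C\ell(\tau\mathsf D_I+\Lambda^{-1})$. This contributes at most $C\epsilon(d_I+\Lambda^{-1})$ to $d_I$. It remains to estimate $(E^1-E^0)(t,X^0)$. We write $E^1-E^0=E'+E''$, according to the decomposition
\[
F^1-F^0=(g^1-g^0)^{[1]}+\big((g^0)^{[1]}-(g^0)^{[0]}\big).
\]
Let $\rho'$ and $\rho''$ be the corresponding charge densities.

For smooth $\psi(x)$ and $t\in I$, \eqref{max} gives
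\[
|\la\rho'',\psi\ra|\le\sum_\pm\int g^0_\pm|\delta X_\pm|\big(U(X^1_\pm)+U(X^0_\pm)\big)\dd z\le C\tau d_I\|\nabla\psi\|_2 .
\]
Thus $\|\omega E''(t,X^0)\|_2\le C\|E''(t)\|_2\le C\tau d_I$, and $E''$ contributes at most $C\tau^2d_I$.

By \eqref{pot}, $|E'|\le CJ$ with $J=(1-\Delta)^{-1/2}|\rho'|$. We have $\|\rho'\|_1\le e_I$ and $\|\rho'\|_2\le C$. Therefore
\[
[\omega(v)J(t,x)]_{-1/2,s}^2\le C\tau\Big(\sum_{\la k\ra\le\Lambda}\frac{e_I^2}{\la k\ra^3}+\Lambda^{-3}\Big)\le C\epsilon\,e_I^2+C\Lambda^{-3}.
\]
Let $p(z)\ge0$ with $\|p\|_2=1$. By Lemma \ref{avg},
\[
\int\omega p\int_IJ(t,X^0)\dd t\dd z\le C\int_I\la p^{[0]},\omega J\ra\dd t\le C[\omega J]_{-1/2,s}.
\]
By duality, $E'$ contributes at most $C\sqrt\epsilon\,e_I+C\Lambda^{-3/2}$. This proves \eqref{dI}.

\smallskip\noindent\emph{Step 3. Conclusion.} The quantities $e_I$ and $d_I$ are finite. Fix $\epsilon$ small, independently of $\Lambda$. Then \eqref{eI} and \eqref{dI} give
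\[
e_I+d_I\le4\big(e(t_0)+d(t_0)\big)+C\Lambda^{-1/2}.
\]
We have $e(0)=d(0)=0$. A time $t<T$ is reached in at most $1+t\ell/\epsilon$ steps. Hence, for large $\Lambda$,
\[
e(t)+d(t)\le C\Lambda^{(t\ln4)/\epsilon-1/2}.
\]
If $t\le\epsilon/4$, the right side tends to zero as $\Lambda\to\infty$. For such $t$ we conclude that $g^1=g^0$ and $Z^1=Z^0$, so $F^1=F^0$. The constants are uniform on $[0,T]$, so we can repeat the argument and cover $[0,T)$. The endpoint follows from continuity in $L^1$.\hfill$\Box$

\section{Proof of Theorem \ref{main}}\label{s8}

Given $M_0$, take $\bar M$ from Proposition \ref{layer} and $\delta_1$ from Proposition \ref{small}. Choose $T\ge1$ such that $\bar M(1+T)^3\zeta(T)\le\delta_1$, and let $\varepsilon$ be given by Proposition \ref{layer} for this $T$. We apply Proposition \ref{layer} up to time $T$, and Proposition \ref{small} with $t_0=T$ afterwards. This shows that every $w$-bounded solution with datum $F_0$ satisfies \eqref{decay} on its interval of existence, with $C$ depending only on $M_0$ and the fixed parameters.

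Consequently Proposition \ref{local} can be iterated, with time steps bounded below on every bounded interval. This gives a global solution, which is continuous if $F_0$ is. Lemma \ref{entropy} supplies the conservation laws and the entropy inequality. This proves (i). Part (ii) follows from Theorem \ref{uniq}.

If $D_0<\infty$, we choose a Lipschitz solution at each step of the iteration. Proposition \ref{deriv} then gives \eqref{ddecay}. This solution is the only mild solution, by Theorem \ref{uniq} if $\gamma>-2$ and by Lemma \ref{ws} if $\gamma\le-2$. This proves (iii).\hfill$\Box$

\end{document}
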